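\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\0}{{\tt 0}}
\newcommand{\1}{{\tt 1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\per}{per}
\newcommand{\step}[1]{\smallskip\noindent{\small\bf #1}}

\begin{document}

\title{Fully bordered words via the largest local period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of the theorem of Holub and M\"uller that describes all binary words with exactly two unbordered conjugates.
\end{abstract}
\subjclass{68R15}
\keywords{unbordered words, local periods, Lyndon words, palindromes}

\maketitle

A primitive binary word of length at least two has two unbordered conjugates, its least and its greatest one. If there are no others, the word is called \emph{fully bordered}. Holub and M\"uller \cite{HM} showed that four inductive rules generate all such words, and deduced Zamboni's conjecture that each of them is a product of two palindromes. Their proof, the only one known to us, writes the two unbordered conjugates as $uv$ and $vu$ and deletes a period from the longer of $u$ and $v$. This may destroy the property, so a second kind of reduction is needed. The argument also rests on four lemmas about Lyndon words and on a simultaneous induction over four properties of the rules. In this paper we let the \emph{largest nontrivial local period} decide where to delete. The two ends of the corresponding repetition then locate the two unbordered conjugates, and a single reduction always works. The converse follows from one invariant carried along the same induction. About Lyndon words we need only that they are unbordered.

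Several ingredients have earlier sources. From \cite{HM} we take the notation $s_w$, $t_w$, the plan of deleting a period and comparing local periods, and the use of an extremal conjugate near the end of a repetition. Our invariant \eqref{eq:S} also appears there, in the proof that the rules give fully bordered words. Lemma~\ref{lem:run} is a variant of the lexicographic argument of Crochemore and Perrin \cite{CP} for the Critical Factorization Theorem. In it, the order is determined by the letter that breaks the repetition, as in the proof of the Runs Theorem by Bannai et al.\ \cite{runs}; see also \cite{CM}. We do not assume any result of these papers. For words with many unbordered conjugates, see \cite{HN,CGS}.

\section{Preliminaries}

All words are over $\{\0,\1\}$. We write $x\sqsubseteq w$ if $x$ is both a prefix and a suffix of $w$, and $x\sqsubset w$ if in addition $x\neq w$. The relation $\sqsubseteq$ is transitive, and if $x,y\sqsubseteq w$ and $|x|\leq|y|$, then $x\sqsubseteq y$. A \emph{border} of $w$ is a nonempty word $x\sqsubset w$, and a nonempty word without a border is \emph{unbordered}. The words $xy$ and $yx$ are \emph{conjugates}. A word is \emph{primitive} if it is not a power of a shorter word. The $|w|$ rotations of a primitive word $w$ are distinct, and unbordered words are primitive.

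Let $\per(w)$ denote the least period of a nonempty word $w$. It equals $|w|-|x|$, where $x$ is the longest word with $x\sqsubset w$. Hence a word with a period $p$ has no unbordered factor longer than $p$. The prefix of $w$ of length $\per(w)$ is its \emph{periodic root}.

Let $n=|w|$, and let $W=w^{\ZZ}$ be the two-sided infinite repetition of $w$, with letters $W[m]$, $m\in\ZZ$. We put $W[i,j)=W[i]\cdots W[j-1]$, so that $W[0,n)=w$. The \emph{point} $m$ is the gap just before $W[m]$. There is a \emph{square with period $d\geq1$ at $m$} if its two halves $W[m-d,m)$ and $W[m,m+d)$ are equal. The least such $d$ is the \emph{local period} $\ell_W(m)$, and the corresponding half is the \emph{local root}. The local root is unbordered, since a border would give a shorter square.

Squares at $m$ with a period $d<n$ correspond to borders of length $d$ of the conjugate $W[m,m+n)$. Thus $\ell_W(m)\leq n$, with equality exactly when this conjugate is unbordered. If $w$ is primitive and $\ell_W(m)<n$, then $2\ell_W(m)<n$. Indeed, the two copies of the local root at the ends of the conjugate can neither overlap nor make up the whole of it.

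The first lemma is classical.

\begin{lemma}\label{lem:lyndon}
For either order of the letters, the lexicographically greatest conjugate of a primitive word is unbordered. Consequently, a primitive word of length at least two has at least two unbordered conjugates.
\end{lemma}
\begin{proof}
Suppose that the greatest conjugate is $rx=yr$, where $r$ is a border. Then $rx>ry$ and $yr>xr$, that is, $x>y$ and $y>x$, which is absurd. If both letters occur, the two orders give conjugates with different first letters.
\end{proof}

The next lemma finds points of larger local period near both ends of a repetition.

\begin{lemma}\label{lem:run}
Let $W=w^{\ZZ}$ with $w$ primitive, and let $c$ be a point with $p:=\ell_W(c)<|w|$. Let $Z$ be the two-sided infinite word with period $p$ that agrees with $W$ on $[c-p,c+p)$. Extend this interval to a maximal interval $[a,b)$ on which $W$ and $Z$ agree. Then there are points $i$ and $j$ with $a\leq i<c<j\leq b$ such that
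\begin{itemize}
\item[(a)] every square of $W$ with period at most $p$ at a point of $[i,j]$ lies in $[a,b)$;
\item[(b)] $\ell_Z(i)=\ell_Z(j)=p$, while $\ell_W(i)>p$ and $\ell_W(j)>p$.
\end{itemize}
\end{lemma}
\begin{proof}
The interval is finite, because $w$ has an unbordered conjugate and $|w|>p$. The local root $r$ at $c$ is unbordered, hence primitive. Order the letters so that $W[b]>Z[b]$, and let $j$ be the point with $b-p<j\leq b$ at which the greatest conjugate of $r$ starts in $Z$. Then $j>c$, and $\ell_Z(j)=p$ by Lemma~\ref{lem:lyndon}. The word $Z[j,b+1)$ is the greatest factor of $Z$ of its length, and $W[j,b+1)$ is greater still. So $W[j,b+1)$ is not a factor of $Z$.

Consider a square of $W$ with period at most $p$ at a point of $[c,j]$. Its left half lies in $[a,b)$, so both halves are factors of $Z$. The right half therefore cannot contain $W[j,b+1)$, and the square lies in $[a,b)$. At the point $j$ itself, it would be a square of $Z$ with period at most $b-j<p$, contrary to $\ell_Z(j)=p$. Hence $\ell_W(j)>p$.

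The same argument for the mirror image of $W$ gives $i$ and handles $[i,c]$.
\end{proof}

The last lemma will rule out a local root that is too long.

\begin{lemma}\label{lem:long}
Let $u=u_1u_2$ be nonempty, and let $uv$ and $vu$ be unbordered. If $zu_1$ is a proper prefix of $v$ and $u_2z$ is a suffix of $v$, then $\per(u_2zu_1)\leq\per(v)$.
\end{lemma}
\begin{proof}
We have $z\sqsubset v$. Let $y$ be the shortest word with $z\sqsubset y\sqsubseteq v$, and write $y=zf=gz$. Then $z$ is the longest word with $z\sqsubset y$, so $|f|=\per(y)\leq\per(v)$.

The word $f$ is a nonempty suffix of $v$. It is not a prefix of $u$, since $uv$ is unbordered. As both $zf$ and $zu_1$ are prefixes of $v$, it follows that $u_1$ is a prefix of $f$. Symmetrically, $u_2$ is a suffix of $g$. Thus $u_2zu_1$ is a factor of $gzf$, which begins and ends with $y$ and so has the period $|f|$.
\end{proof}

\section{Fully bordered words}

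A pair $(u,v)$ is \emph{fully bordered} if $uv$ and $vu$ are distinct and are the only unbordered conjugates of $uv$. This notion is symmetric in $u$ and $v$.

For nonempty $u$ and $v$, the word $(uv)^{\ZZ}$ is a concatenation of \emph{blocks} $u$ and $v$. The points between blocks are \emph{joints}, and the remaining points are \emph{inner}. By Lemma~\ref{lem:lyndon}, we have the following criterion.
\begin{equation}\label{eq:C}\tag{C}
\parbox{0.84\textwidth}{The pair $(u,v)$ is fully bordered if and only if $uv$ is primitive and the local period at every inner point of $(uv)^{\ZZ}$ is less than $|uv|$.}
\end{equation}

Following \cite{HM}, we write a nonempty word $w$ in the unique form
\[
w=(s_wt_w)^{k_w}s_w,
\]
where $s_wt_w$ is the periodic root of $w$, the word $s_w$ is nonempty, and $k_w\geq0$.

The whole induction is driven by the following reduction.

\begin{theorem}\label{thm:reduce}
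Let $(u,v)$ be fully bordered, with $|uv|>2$. After exchanging $u$ and $v$ if necessary, the following holds for $s=s_u$, $t=t_u$, $k=k_u$ and $u=stu'$: the word $st$ is unbordered, $k\geq1$, $t\sqsubset v$, and $(u',v)$ is fully bordered.
\end{theorem}
\begin{proof}
Let $W=(uv)^{\ZZ}$, and let $p$ be the largest local period at an inner point. Then $2p<|uv|$. Name the two words so that $p$ is attained inside $u$, and so that $|u|\geq|v|$ if it is attained inside both. Apply Lemma~\ref{lem:run} to a point $c$ with $0<c<|u|$ and $\ell_W(c)=p$.

The points $i$ and $j$ have local period greater than $p$, so they are joints. The interval $[a,b)$ contains neither of the unbordered words $vu$ and $uv$. Hence $i=0$, $j=|u|$, and
\[
Z[a,b)=W[a,b)=xuy,
\]
where $x$ is a proper suffix of $v$ and $y$ is a proper prefix of $v$. By Lemma~\ref{lem:run}(a), the shortest square of $W$ at an inner point of $u$ lies in $[a,b)$ and is thus a square of $Z$. Therefore
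\begin{equation}\label{eq:fit}
a\leq m-\ell_Z(m)\quad\text{and}\quad m+\ell_Z(m)\leq b\qquad\text{for }0<m<|u|.
\end{equation}

\step{Claim 1.} \emph{We have $|u|>p$.}
Otherwise $|v|>p\geq|u|$. By the choice of $u$, the largest local period $q$ inside a block $v$ is then less than $p$. Apply Lemma~\ref{lem:run} to a point of this block with local period $q$. The two resulting points have local period greater than $q$, so they are not inside the block, and they enclose it. Hence $\per(v)\leq q<p$.

Write $u=u_1u_2$ with $|u_1|=c$. The local root $r$ at $c$ begins with $u_2$, ends with $u_1$, and has length $p\geq|u|$. So $r=u_2zu_1$ for some $z$. Since $|v|>p$, the two halves of the square at $c$ show that $zu_1$ is a proper prefix of $v$ and $u_2z$ is a suffix of $v$. Lemma~\ref{lem:long} gives $\per(r)<p=|r|$, although $r$ is unbordered.

\step{Claim 2.} \emph{The word $st$ is unbordered, $|st|=p$, $k\geq1$, and $t\sqsubset v$.}
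The word $u$ has the period $p<|u|$, and its prefix of length $p$ is unbordered because $\ell_Z(0)=p$. So this prefix is $st$, and $k\geq1$. The inner points $kp$ and $|s|$ of $u$ are congruent modulo $p$ to $i=0$ and $j=|u|$, respectively. Both therefore have local period $p$ in $Z$, and \eqref{eq:fit} gives
\[
b\geq kp+p=|u|+|t|\quad\text{and}\quad a\leq|s|-p=-|t|.
\]
Thus $t$ is a prefix of $y$ and a suffix of $x$.

\step{Claim 3.} \emph{The pair $(u',v)$ is fully bordered.}
Let $W'=(u'v)^{\ZZ}$. We first show that the points of $W'$ with local period greater than $p$ are exactly its joints.

In $W$, each block $v$ is preceded by $ts$ and followed by $st$. This is also true in $W'$, because $t\sqsubset v$, $tu'=(ts)^k$ and $u't=(st)^k$. So at the points of a block $v$, including its two ends, $W$ and $W'$ have the same squares with period at most $p$. This settles the joints and the inner points of $v$.

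Now let $0<m<|u'|$, and put $d=\ell_Z(m)=\ell_Z(m+p)$. Applying \eqref{eq:fit} to $m$ and to $m+p$, we get $a\leq m-d$ and $m+d\leq b-p$. Since
\[
Z[a,b-p)=xu'y=W'[a,b-p),
\]
we obtain $\ell_{W'}(m)\leq d\leq p$, as required.

Suppose that $u'v=w^e$ with $e\geq2$. Then $\ell_{W'}(|w|)=\ell_{W'}(0)>p$, so $|w|$ is a joint and $w=u'$. But then $u'$ is a prefix of $u$ and a suffix of $v$, hence a border of $uv$. So $u'v$ is primitive. As $p<|uv|-p=|u'v|$, the claim follows from \eqref{eq:C}.
\end{proof}

For example, if $u=\0\0\0\0\1\0\0\0\0$ and $v=\1\1\0\0\0\0\1\1$, then the largest local period at an inner point is $6$, attained in the shorter word $v$. The pair reduces to $(\1\1,u)$. Deleting a period from $u$ instead would give the imprimitive word $(\0\0\0\0\1\1)^2$.

We now recall the rules of \cite{HM}. The set $\FF$ consists of the pairs that can be obtained as follows.
\begin{itemize}
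\item[(F1)] The pair $(\0,\1)$ belongs to $\FF$.
\item[(F2)] From $(u,v)$ we may pass to $(v,u)$.
\item[(F3)] From $(u,v)$ we may pass to $(s_ut_uu,v)$.
\item[(F4)] From $(u,v)$ we may pass to $(u,vyv)$, for any border $y$ of $u$ longer than $t_v$.
\end{itemize}

Say that $y$ \emph{supports} $u$ if, in the finite word $yuy$, there is a square at every point strictly inside the middle factor $u$. If $y$ supports $u$ and $y\sqsubseteq y'$, then $y'$ supports $u$ as well. One observation covers both (F3) and (F4).

\begin{lemma}\label{lem:support}
Let $u=(sy)^ks$, where $s$ is nonempty and $k\geq0$. If $y$ supports $u$, then $y$ supports $syu$.
\end{lemma}
\begin{proof}
The word $y(syu)y=y(sy)^{k+2}$ has the period $|sy|$. It thus has a square with this period at each point of $syu$ whose distance from both ends of $syu$ is at least $|s|$. Any other point inside $syu$ is inside its prefix $u$ or its suffix $u$. There is a square at such a point because $yuy\sqsubseteq y(syu)y$.
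\end{proof}

We can now prove the theorem of Holub and M\"uller, together with the invariant that links its two directions.

\begin{theorem}\label{thm:main}
A pair $(u,v)$ of binary words is fully bordered if and only if it belongs to $\FF$. Moreover, every such pair satisfies
\begin{equation}\label{eq:S}\tag{S}
t_u\sqsubseteq v,\qquad t_u\text{ supports }u,\qquad t_v\sqsubseteq u,\qquad t_v\text{ supports }v.
\end{equation}
\end{theorem}
\begin{proof}
We first show, by induction on $|uv|$, that a fully bordered pair belongs to $\FF$ and satisfies \eqref{eq:S}. This is clear for $(\0,\1)$ and $(\1,\0)$. Let $|uv|>2$. Both conclusions are symmetric in $u$ and $v$, so we may use Theorem~\ref{thm:reduce} and its notation. By induction, $(u',v)$ belongs to $\FF$ and satisfies \eqref{eq:S}.

If $|u'|\geq|st|$, then the unbordered word $st$ is the periodic root of $u'$. Hence $s_{u'}=s$ and $t_{u'}=t$, and (F3) gives $(u,v)\in\FF$.

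Otherwise $u'=s$, and $t$ is nonempty, hence a border of $v$. Both $t$ and $t_{u'}$ are prefixes of $v$. If we had $|t|\leq|t_{u'}|$, then $s_{u'}t$ would be a prefix of $s$ and a suffix of $st$, hence a border of $st$. So $|t_{u'}|<|t|$. Rule (F4) leads from $(v,u')$ to $(v,u'tu')=(v,u)$, and again $(u,v)\in\FF$.

In both cases $t_{u'}\sqsubseteq t\sqsubseteq v$. So $t$ supports $u'$, and by Lemma~\ref{lem:support} it supports $u$. Furthermore, $t_v\sqsubseteq u'\sqsubseteq u$, and $t_v$ supports $v$ by induction. This proves \eqref{eq:S}.

\medskip
For the converse, it is enough to show that (F3) and (F4) preserve fully bordered pairs. Let $(u,v)$ be fully bordered; we have just seen that it satisfies \eqref{eq:S}. By symmetry, we may read (F4) with the roles of $u$ and $v$ exchanged. Then each of the two rules produces a pair $(\hat u,v)$ with $\hat u=syu$, where
\[
u=(sy)^ks,\qquad t_u\sqsubseteq y\sqsubseteq v,\qquad |sy|<|uv|.
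\]
For (F3), take $(s,y,k)=(s_u,t_u,k_u)$. For (F4), take $s=u$ and $k=0$, with $y$ the given border of $v$.

By Lemma~\ref{lem:support}, $y$ supports $\hat u$. Also $t_v$ supports $v$. Since $y\sqsubseteq v$ and $t_v\sqsubseteq u\sqsubseteq\hat u$, the blocks of $(\hat uv)^{\ZZ}$ extend to occurrences of $y\hat uy$ and $t_vvt_v$. These two words are shorter than $2|\hat uv|$, so the local period at every inner point is less than $|\hat uv|$. Finally, $\hat uv$ is primitive, because its unbordered suffix $uv$ is longer than half of it. By \eqref{eq:C}, the pair $(\hat u,v)$ is fully bordered.
\end{proof}

As in \cite{HM}, Zamboni's conjecture follows.

\begin{theorem}
The two words of a fully bordered pair are palindromes.
\end{theorem}
\begin{proof}
We use induction on the rules. Let $(u,v)\in\FF$ consist of palindromes. A word that is both a prefix and a suffix of a palindrome is a palindrome. This applies to $s_u$, to every border $y$ of $u$, and, by \eqref{eq:S}, to $t_u$. Hence $(s_ut_u)^{k_u+1}s_u$ and $vyv$ are palindromes.
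\end{proof}

\end{document}
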